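\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Existence for Firey's kinematic measures]
{The existence problem for Firey's kinematic measures}
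\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a measure $\mu$ on
$\Sn$, not concentrated on a great subsphere, to have the form
\[
\mu=\sum_{j=1}^n\alpha_jS_j(K,\cdot)
\]
with $K\subset\bbR^{n+1}$ compact and convex, provided that
$(\alpha_1,\ldots,\alpha_n)$ is non-negative and log-concave without
internal zeros. This covers Firey's kinematic measures in every
dimension. For arbitrary non-negative coefficients, we solve the
equation for all positive centred densities that satisfy an explicit
convexity condition. We also prove regularity of the solutions.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$. We write $\bar g$, $\bar\nabla$ and $\sigma$ for the
round metric of $\Sn\subset\bbR^{n+1}$, its connection and its volume
measure, and $\bbB$ for the unit ball. Let $\cK$ be the family of
non-empty compact convex subsets of $\bbR^{n+1}$. Its members with
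interior points are called convex bodies. For $K\in\cK$, the support
function $h_K$ is viewed either on $\Sn$ or as a sublinear function on
$\bbR^{n+1}$, and
\[
N(K,x):=\{v\in\bbR^{n+1}:h_K(v)=\langle x,v\rangle\}
\]
is the normal cone at $x\in K$.

For $f\in C^2(\Sn)$, put $\tau[f]:=\bar\nabla^2f+f\bar g$, and let
$E_j$ be the $j$-th elementary symmetric function of the eigenvalues,
divided by $\binom nj$. If $K$ is of class $C^2_+$, then
$E_j(\tau[h_K])$ is the density of the area measure $S_j(K,\cdot)$.
Given $\alpha\in\bbR^n$, we set
\[
S_\alpha(K,\cdot):=\sum_{j=1}^n\alpha_jS_j(K,\cdot),
\qquad
\cF_\alpha:=\sum_{j=1}^n\alpha_jE_j.
\]

Such combinations arise in Firey's work on randomly touching convex
bodies \cite{Firey74,FireyICM74}. His kinematic measure of $K$ with
respect to a convex body $L$ is a normalized average of
$S_n(K+\mathfrak gL,\cdot)$ over all rotations $\mathfrak g$, and equals
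\begin{equation}
\mu_n(K,L,\cdot)=W_1(L)\,\sigma+S_\alpha(K,\cdot),
\qquad
\alpha_j=\binom njW_{j+1}(L).
\label{eq:firey}
\end{equation}
Here the $W_i$ are the quermassintegrals. These coefficients are
positive, and they are log-concave, that is,
$\alpha_j^2\geq\alpha_{j-1}\alpha_{j+1}$.

Firey \cite{Firey74} and Schneider \cite{Schneider76} raised a
uniqueness and an existence problem for these measures; see
\cite{Ivaki23} and \cite[p.~454]{Schneider14}. Cabezas-Moreno
\cite{CM26} recently proved uniqueness up to translation among $C^2_+$
bodies. His theorem applies to every
$\alpha\in\bbR^n_{\geq0}\setminus\{0\}$ that is log-concave and has no
internal zeros, the latter meaning that the indices of the positive
entries are consecutive. The present paper is about the other problem,
which is listed in \cite{Ivaki23} as open for all $n\geq2$.

\begin{question}
Given $L$, which measures are of the form $\mu_n(K,L,\cdot)$? More
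generally, given $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$, for which
measures $\mu$ is there a $K\in\cK$ with
\begin{equation}
S_\alpha(K,\cdot)=\mu\,?
\label{eq:main}
\end{equation}
\end{question}

Measures are finite, positive and Borel unless stated otherwise. If
$K$ is a convex body, then \eqref{eq:main} forces $\mu$ to satisfy
\emph{Minkowski's conditions}: it is centred, $\int u\,d\mu(u)=0$, and
it is not concentrated on a great subsphere. For $S_n$ alone these
conditions are sufficient, by Minkowski's theorem. They are
insufficient as soon as $\alpha_j>0$ for some $j<n$, because then
$S_j(K,\cdot)$ has no atoms and no discrete measure is attained. The
case of $S_1$ was solved by Firey \cite{Firey68} and Berg
\cite{Berg69}. For a single $S_k$, Guan and Ma \cite{GM03} found the
sufficient condition that $\mu=g\sigma$ with $g^{-1/k}$ a sufficiently
smooth support function. An additional homotopy assumption in their
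theorem was removed in \cite{STW04}. For sums of several terms, Guan
and Zhang \cite{GZ21} obtained admissible solutions under symmetry
assumptions, for sign patterns that make the equation concave. See
also the constant rank theorems of \cite{BIS23}. A general $\cF_\alpha$
is not homogeneous, and its superlevel sets need not be convex.

We first show that Minkowski's conditions are sufficient if mass may
be moved inside normal cones. A \emph{spreading along $K$} is a Borel
family $(P_u)_{u\in\Sn}$ of measures on $\Sn$ such that
\[
\int_{\Sn}v\,dP_u(v)=u,
\]
and such that $P_u$ is concentrated on $N(K,x)$ whenever
$u\in N(K,x)$. We call $K$ a \emph{relaxed solution} of
\eqref{eq:main} if
\[
\mu=\int_{\Sn}P_u\,dS_\alpha(K,u)
\]
for some spreading along $K$. If $u$ is the only unit normal at some
boundary point, then $P_u=\delta_u$. Thus a relaxed solution bounded by
a $C^1$ hypersurface is a solution.

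To state the criterion, put
\[
\Psi(K):=\int_{\Sn}h_K\,d\mu
-\sum_{j=1}^n\frac{\alpha_j}{j+1}\int_{\Sn}h_K\,dS_j(K,\cdot),
\]
and, for $s\geq0$,
\begin{equation}
\cE_s(\mu):=\inf_K\,\sup_{t>0}\,
\bigl\{\Psi(tK)-s\,S_\alpha(tK,\Sn)\bigr\},
\label{eq:minmax}
\end{equation}
where $K\in\cK$ is not a single point. Apart from $\int h_K\,d\mu$,
this expression involves only quermassintegrals of $K$. The following
theorem answers the question for arbitrary measures, in the class of
coefficients considered in \cite{CM26}, and hence for every $L$.

\begin{thm}
\label{thm:main}
Let $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$, and let $\mu$ satisfy
Minkowski's conditions. Then \eqref{eq:main} has a relaxed solution.

If, in addition, $\alpha$ is log-concave and has no internal zeros,
then all relaxed solutions $K$ have the same measure
$S_\alpha(K,\cdot)$, and its total mass is
\[
\fm_\alpha(\mu):=\lim_{s\downarrow0}\frac{\cE_0(\mu)-\cE_s(\mu)}{s}.
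\]
In this case \eqref{eq:main} has a solution in $\cK$ if and only if
\begin{equation}
\mu(\Sn)\leq\fm_\alpha(\mu),
\label{eq:criterion}
\end{equation}
and then every relaxed solution is a solution.
\end{thm}

So there is exactly one obstruction. Among the measures satisfying
Minkowski's conditions, those which are not attained are the ones
obtained from some $S_\alpha(K,\cdot)$ by a spreading along $K$ that
increases the total mass.

Condition \eqref{eq:criterion} is variational. It is not a closed
formula like that of Firey and Berg. Our second result gives a
sufficient condition that can be read off from the density, and it
needs no log-concavity of $\alpha$.

\begin{thm}
\label{thm:explicit}
Let $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$, and put
$J:=\{j\leq n-1:\alpha_j>0\}$. Let $g$ be a positive continuous
function on $\Sn$ such that $g\sigma$ is centred and
\begin{equation}
g^{-1/p}\text{ is a support function for every real }
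p\in[\min J,\max J].
\label{eq:convexity}
\end{equation}
Then there is a convex body $K$ with $S_\alpha(K,\cdot)=g\sigma$.
\end{thm}

For $J=\emptyset$, condition \eqref{eq:convexity} is understood to be
void, as in Minkowski's problem. For $J=\{k\}$ it is the condition of
Guan and Ma, without smoothness. Next we turn to classical solutions.

\begin{thm}
\label{thm:regularity}
Let $\alpha\in\bbR^n_{\geq0}$ be positive exactly at the indices
$l,\ldots,m$, where $1\leq l\leq m\leq n$.
\begin{enumerate}[\rm(i)]
\item Suppose that $l=1$. If $K\in\cK$ and
$S_\alpha(K,\cdot)=g\sigma$ with $g\in C^\gamma(\Sn)$, $0<\gamma<1$,
then $h_K\in C^{2,\gamma}(\Sn)$. If $g$ is smooth, so is $h_K$.
\item Suppose that $\alpha$ is log-concave. If $g$ is smooth and
positive, $g\sigma$ is centred, and $\tau[g^{-1/p}]>0$ for all
$p\in[l,m]$, then $\cF_\alpha(\tau[h])=g$ has a smooth solution with
$\tau[h]>0$.
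\end{enumerate}
\end{thm}

Both parts apply to \eqref{eq:firey}. For instance, since
\[
\tau[g^{-1/p}]=g^{-1/p}
\Bigl(\bar g-\frac1p\bar\nabla^2\log g
+\frac1{p^2}\,d\log g\otimes d\log g\Bigr),
\]
every smooth positive $g$ with $g\sigma$ centred and
$\bar\nabla^2\log g<\bar g$ has the following property. For each convex
body $L$ there is a smooth, positively curved convex body $K$ with
$\mu_n(K,L,\cdot)=(W_1(L)+g)\sigma$. By \cite{CM26}, this $K$ is unique
up to translation in the class $C^2_+$.

When the lower order terms have the opposite sign, our method shows
that Minkowski's existence theorem holds with no further condition.

\begin{thm}
\label{thm:signed}
Let $a_1,\ldots,a_{n-1}\geq0$. For every $\mu$ satisfying Minkowski's
conditions there is a convex body $K$ with
\[
S_n(K,\cdot)-\sum_{j=1}^{n-1}a_jS_j(K,\cdot)=\mu.
\]
\end{thm}

Our starting point is Minkowski's variational method. For intermediate
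area measures it yields only an inequality, because a convex set may
admit only one-sided variations. The resulting order between measures
is Reshetnyak's linear majorization. Kutateladze used it to write
Euler--Lagrange conditions for extremal problems on convex bodies; see
\cite{Kutateladze09}. Its description by kernels is a conical form of
Strassen's theorem \cite{Strassen65}. The same mechanism lies behind
the sweeping conditions of Rochet and Chon\'e \cite{RC98}, and
Theorem~\ref{thm:main} is formally analogous to the Zariski
decomposition of curve classes of Lehmann and Xiao \cite{LX16}.

Here the min--max \eqref{eq:minmax} compensates for the lack of
homogeneity, and the dually Lorentzian polynomial found in \cite{CM26}
allows us to compare two relaxed solutions. For
Theorem~\ref{thm:explicit} we build, from the radii of curvature of a
relaxed solution, a test function that rules out any spreading. This
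uses the estimate of Alvarez, Lasry and Lions \cite{ALL97} for Hessians
on sets where a convex function is affine. It needs neither a priori
estimates nor a constant rank theorem.

Theorem~\ref{thm:regularity} is proved in
Section~\ref{sec:regularity}. Its second part completes the continuity
method whose openness step was given in \cite[Sec.~5]{CM26}.

\section{Area measures and second derivatives}

Our reference for convex bodies is \cite{Schneider14}.

\subsection{Mixed volumes}

Area measures are centred and depend weakly continuously on
$K\in\cK$. For $M\in\cK$ they satisfy
\[
\int_{\Sn}h_M\,dS_j(K,\cdot)=(n+1)V(M,K[j],\bbB[n-j]).
\]
We abbreviate
\[
v_j(K):=\int_{\Sn}h_K\,dS_j(K,\cdot)\geq0.
\]
This number is positive if and only if $\dim K\geq j+1$. The function
$\Psi(tK+\varepsilon M)$ is a polynomial in $t,\varepsilon\geq0$, and
\begin{equation}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}\Psi(K+\varepsilon M)
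=\int_{\Sn}h_M\,d\mu-\int_{\Sn}h_M\,dS_\alpha(K,\cdot).
\label{eq:variation}
\end{equation}
If $\mu$ satisfies Minkowski's conditions, then $\Psi$ is translation
invariant. Moreover, there is $c=c(\mu)>0$ such that
\begin{equation}
\int_{\Sn}h_K\,d\mu\geq\int_{\Sn}\langle x,u\rangle_+\,d\mu(u)\geq c|x|
\qquad\text{whenever }0,x\in K.
\label{eq:coercive}
\end{equation}

\subsection{The generalized Alexandrov--Fenchel inequality}

Fix $K,K'\in\cK$, and define
\[
Q(M_1,M_2):=(n+1)\sum_{j=1}^n\alpha_j\sum_{r=0}^{j-1}
V(M_1,M_2,K[r],K'[j-1-r],\bbB[n-j]).
\]
The inner sums telescope, so that
\begin{equation}
Q(M,K)-Q(M,K')
=\int_{\Sn}h_M\,dS_\alpha(K,\cdot)-\int_{\Sn}h_M\,dS_\alpha(K',\cdot).
\label{eq:telescope}
\end{equation}

\begin{prop}[\cite{CM26,RSW}]
\label{prop:AF}
If $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$ is log-concave and has no
internal zeros, then
\[
Q(M_1,M_2)^2\geq Q(M_1,M_1)\,Q(M_2,M_2)
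\qquad\text{for all }M_1,M_2\in\cK.
\]
\end{prop}

Indeed, the polynomial $\sum_j\alpha_j\sum_rx^ry^{j-1-r}z^{n-j}$ is
dually Lorentzian by \cite[Prop.~3.1]{CM26}. The inequality for convex
bodies is then \cite[Thm.~8.8]{RSW}, and it extends to $\cK$ by
continuity. We shall not need its equality cases.

\subsection{Points of twice differentiability}

Let $K\in\cK$ and $h:=h_K$. By Alexandrov's theorem and homogeneity,
there is a Borel set $\cA\subseteq\Sn$ of full measure at whose points
$h\colon\bbR^{n+1}\to\bbR$ has a second order Taylor expansion. Denote
the Hessian at $u\in\cA$ by $A(u)$. It is positive semidefinite and
$A(u)u=0$. Let $e_j$ be the unnormalized elementary symmetric function
of the eigenvalues, and write
\[
E_j(u):=\tbinom nj^{-1}e_j(A(u)),\qquad u\in\cA.
\]
This is the density of the absolutely continuous part of
$S_j(K,\cdot)$; see \cite[Sec.~3]{Hug98}.

\begin{lemma}
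\label{lem:density}
Let $x\in K$ and $u\in N(K,x)\cap\Sn$. Suppose that
\begin{equation}
h(u+z)\leq\langle x,u+z\rangle+C|z|^2
\qquad\text{for all small }z.
\label{eq:upper}
\end{equation}
Then the caps $\omega_r:=\{v\in\Sn:|v-u|\leq r\}$ satisfy
$S_j(K,\omega_r)=O(r^n)$ as $r\to0$, for every $j$.
\end{lemma}

\begin{proof}
On the ball of radius $2r$ about $u$, the convex function
$h-\langle x,\cdot\rangle$ lies between $0$ and $4Cr^2$. If
$v\in\omega_r\cap N(K,y)$, then $y-x$ is a subgradient of this function
at $v$, and hence $|y-x|\leq4Cr$. The points $y+sv$, with $y$ and $v$
as above and $0<s\leq1$, therefore lie within distance $(4C+1)r$ of
the segment $[x,x+u]$. They fill a set of volume $O(r^n)$. By the local
Steiner formula, this volume is a combination of
$S_0(K,\omega_r),\ldots,S_n(K,\omega_r)$ with fixed positive
coefficients.
\end{proof}

\begin{lemma}
\label{lem:interior}
Let $\alpha\in\bbR^n_{\geq0}$. If $S_\alpha(K,\cdot)$ is non-zero and
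has a bounded density, then $K$ has interior points.
\end{lemma}

\begin{proof}
Otherwise we may assume that $K$ lies in a linear hyperplane. Then
$h(x)$ depends only on the projection $x'$ of $x$ to this hyperplane.
By homogeneity, $E_j(u)=|u'|^{-j}\psi_j(u'/|u'|)$ almost everywhere,
for some function $\psi_j$. For $j\geq1$, this is essentially bounded
only if it vanishes almost everywhere. Thus the density
$\sum_j\alpha_jE_j$ is zero, a contradiction.
\end{proof}

\subsection{Inverse concavity}

On positive definite symmetric matrices of size at least $j$, the
function
\begin{equation}
W\longmapsto e_j(W^{-1})^{-1/j}
\label{eq:inverse-concave}
\end{equation}
is concave and homogeneous of degree one; see \cite[Sec.~2]{AMZ13}. To
combine different degrees we use the following inequality. Let $G_j>0$
and $q_j\in\bbR$, where $j$ runs over a finite set of positive
integers. Put $G:=\sum_jG_j$ and $p:=G^{-1}\sum_jjG_j$. Then
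\begin{equation}
\sum_j\Bigl(1+\frac1j\Bigr)\frac{q_j^2}{G_j}
\geq\frac{\bigl(\sum_jq_j\bigr)^2}{\sum_j\frac j{j+1}G_j}
\geq\Bigl(1+\frac1p\Bigr)\frac{\bigl(\sum_jq_j\bigr)^2}{G},
\label{eq:mean-degree}
\end{equation}
by the Cauchy--Schwarz inequality and the concavity of
$t\mapsto t/(t+1)$.

\section{Relaxed solutions}

The next lemma is the conical version of Strassen's theorem mentioned
in the introduction. We include a proof in the form that we need.

\begin{lemma}
\label{lem:spreading}
Let $K\in\cK$, and let $\mu$ and $\nu\neq0$ be measures on $\Sn$. There
is a spreading along $K$ with $\mu=\int P_u\,d\nu(u)$ if and only if
\begin{equation}
\begin{gathered}
\int_{\Sn}h_M\,d\nu\leq\int_{\Sn}h_M\,d\mu
\quad\text{for all }M\in\cK,\\
\text{with equality for }M=K.
\end{gathered}
\label{eq:VI}
\end{equation}
\end{lemma}

\begin{proof}
For a spreading, sublinearity gives $h_M(u)\leq\int h_M\,dP_u$. Equality
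holds for $M=K$, since $h_K$ is linear on each normal cone. This
proves that \eqref{eq:VI} is necessary.

Assume \eqref{eq:VI}. Let $\Pi$ be the set of measures $\pi$ on
$\Sn\times\Sn$ such that
\begin{equation}
\int\psi(u)\,v\,d\pi(u,v)=\int\psi(u)\,u\,d\nu(u)
\qquad\text{for all }\psi\in C(\Sn).
\label{eq:coupling}
\end{equation}
It contains the image of $\nu$ on the diagonal. The second marginals of
its members form a convex set. This set is weakly closed, because $\pi$
has the same mass as its marginal. Suppose that it does not contain
$\mu$. By the Hahn--Banach theorem there is $f\in C(\Sn)$ with
\begin{equation}
\int f\,d\mu<\inf_{\pi\in\Pi}\int f(v)\,d\pi(u,v).
\label{eq:separation}
\end{equation}
For $x\in\bbR^{n+1}$, let $\check f(x)$ be the infimum of $\int f\,dR$
over all finitely supported measures $R$ with $\int v\,dR(v)=x$. If
$R$ is centred, then $\Pi$ is stable under adding positive multiples
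of $\delta_{u}\otimes R$. Hence \eqref{eq:separation} implies
$\check f(0)=0$. It follows that $\check f$ is finite and sublinear, so
it is a support function. Also $\check f\leq f$ on $\Sn$.

Given $\varepsilon>0$, partition $\Sn$ into finitely many non-empty
Borel sets of diameter at most $\varepsilon$. In each of them choose a
point $u_a$, and a competitor $R_a$ for $\check f(u_a)$ that is optimal
up to $\varepsilon$. For $u$ in the set containing $u_a$, put
\[
R_u:=R_a+|u-u_a|\,\delta_{(u-u_a)/|u-u_a|},
\]
omitting the last term if $u=u_a$. Then
$d\pi:=dR_u(v)\,d\nu(u)$ defines a member of $\Pi$, and
$\int f\,d\pi\leq\int\check f\,d\nu+O(\varepsilon)$. Consequently the
infimum in \eqref{eq:separation} is at most
\[
\int\check f\,d\nu\leq\int\check f\,d\mu\leq\int f\,d\mu,
\]
a contradiction.

Thus $\mu$ is the second marginal of some $\pi\in\Pi$. We disintegrate
$\pi$ and take the Lebesgue decomposition of its first marginal with
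respect to $\nu$. This gives $d\pi=dP'_u(v)\,d\nu(u)+d\pi_0$, where the
first marginal of $\pi_0$ is singular to $\nu$. By
\eqref{eq:coupling}, we have $\int v\,dP'_u=u$ for $\nu$-almost every
$u$, and the second marginal $\rho$ of $\pi_0$ is centred. The measures
$P_u:=P'_u+\rho/\nu(\Sn)$ satisfy $\int v\,dP_u=u$ almost everywhere,
and $\mu=\int P_u\,d\nu$.

Finally, the equality in \eqref{eq:VI} gives $\int h_K\,dP_u=h_K(u)$
for $\nu$-almost every $u$. For such $u$, if $u\in N(K,x)$, then the
non-negative function $h_K-\langle x,\cdot\rangle$ has zero integral
against $P_u$. So $P_u$ is concentrated on $N(K,x)$. On the remaining
null set we redefine $P_u:=\delta_u$.
\end{proof}

With Theorem~\ref{thm:signed} in mind, we allow one change of sign in
the existence result. Then $S_\alpha(K,\cdot)$ may be a signed measure.

\begin{prop}
\label{prop:existence}
Suppose that $\alpha_l>0$, that $\alpha_j\leq0$ for $j<l$, and that
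$\alpha_j\geq0$ for $j>l$. Let $\mu$ satisfy Minkowski's conditions.
\begin{enumerate}[\rm(i)]
\item If $\dim K\geq l+1$, then $t\mapsto\Psi(tK)$ has a unique
maximum point $t(K)>0$, which depends continuously on $K$. If
$1\leq\dim K\leq l$, this function is unbounded above.
\item For each $s\geq0$, the infimum in \eqref{eq:minmax} is attained
in the compact set
\[
\cK_1:=\Bigl\{K\in\cK:0\in K,\ \int h_K\,d\mu=1\Bigr\}.
\]
\item If $K_*$ is a minimizer for $s=0$, then $\dim K_*\geq l+1$, and
$K:=t(K_*)K_*$ satisfies \eqref{eq:VI} with $\nu=S_\alpha(K,\cdot)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\int h_K\,d\mu>0$ by \eqref{eq:coercive}, and
\[
t^{-l}\frac d{dt}\Psi(tK)
=t^{-l}\int h_K\,d\mu
+\sum_{j<l}|\alpha_j|v_j(K)t^{j-l}
-\sum_{j\geq l}\alpha_jv_j(K)t^{j-l}.
\]
The right-hand side is strictly decreasing and tends to $+\infty$ as
$t\to0$. If $\dim K\geq l+1$, then $v_l(K)>0$, so it is negative for
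large $t$. It then has exactly one zero, which is continuous in $K$. If
$\dim K\leq l$, the last sum vanishes and
$\Psi(tK)\geq t\int h_K\,d\mu$.

(ii) The supremum in \eqref{eq:minmax} is unchanged when $K$ is
translated or dilated, so we may restrict to $\cK_1$. This set is
compact by \eqref{eq:coercive} and Blaschke's selection theorem. A
supremum of continuous functions is lower semicontinuous, so the
infimum is attained.

(iii) Testing with a ball shows that $\cE_0(\mu)<\infty$. Hence
$\dim K_*\geq l+1$. Since $t(K)=1$, formula \eqref{eq:variation} with
$M=K$ gives the equality in \eqref{eq:VI}. For $M\in\cK$, put
$t_\varepsilon:=t(K+\varepsilon M)$. Then $t_\varepsilon\to1$ as
$\varepsilon\downarrow0$, and
\[
\Psi(t_\varepsilon K+\varepsilon t_\varepsilon M)
\geq\cE_0(\mu)\geq\Psi(t_\varepsilon K).
\]
Divide the difference of the outer terms by $\varepsilon$ and let
$\varepsilon\downarrow0$. As $\Psi$ is polynomial, the limit is the
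derivative in \eqref{eq:variation}, which is therefore non-negative.
\end{proof}

\begin{prop}
\label{prop:same-measure}
Let $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$ be log-concave without
internal zeros, and let $\mu$ satisfy Minkowski's conditions. If $K$
and $K'$ are relaxed solutions, then
$S_\alpha(K,\cdot)=S_\alpha(K',\cdot)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spreading},
\[
\int h_K\,dS_\alpha(K,\cdot)=\int h_K\,d\mu
\geq\int h_K\,dS_\alpha(K',\cdot),
\]
and the same holds with $K$ and $K'$ interchanged. In view of
\eqref{eq:telescope}, this means
\[
Q(K,K)\geq Q(K,K'),\qquad Q(K',K')\geq Q(K,K').
\]
Neither set is a point, since $\mu\neq0$. Hence
\[
Q(K,K)\geq\sum_j\alpha_jv_j(K)=\int h_K\,d\mu>0,
\]
and likewise $Q(K',K')>0$. Proposition~\ref{prop:AF} now forces
\[
Q(K,K)=Q(K,K')=Q(K',K')=:b>0.
\]
Applying the proposition to $K+\varepsilon M$ and $K'$, we get
\[
\bigl(b+\varepsilon Q(M,K')\bigr)^2
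\geq b\bigl(b+2\varepsilon Q(M,K)+\varepsilon^2Q(M,M)\bigr).
\]
The first order terms give $Q(M,K')\geq Q(M,K)$, and by symmetry
equality holds. By \eqref{eq:telescope}, the two measures agree on all
support functions. Differences of support functions are dense in
$C(\Sn)$, so the measures coincide.
\end{proof}

\section{Convexity along normal cones}

In this section $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$ is arbitrary.
Given $K\in\cK$, put
\[
f_j(u):=E_j(u)^{-1/j}\in(0,\infty],\qquad u\in\cA.
\]
We show that these functions are superadditive on each normal cone.
The choice of the matrices $B_i$ below goes back to \cite{ALL97}.

\begin{lemma}
\label{lem:ALL}
Let $x\in K$, and let $u=\sum_ic_iv_i\in\Sn$ be a finite sum with
$c_i>0$ and $v_i\in\cA\cap N(K,x)$. Then \eqref{eq:upper} holds. If
also $u\in\cA$, then
\[
f_j(u)\geq\sum_ic_if_j(v_i),\qquad1\leq j\leq n.
\]
\end{lemma}

\begin{proof}
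For $\varepsilon>0$, put
\[
W_i:=(A(v_i)+\varepsilon I)^{-1},\qquad
W:=\sum_ic_iW_i,\qquad
B_i:=W_iW^{-1}.
\]
Then $\sum_ic_iB_i=I$ and $\sum_ic_iB_i^TW_i^{-1}B_i=W^{-1}$. The
gradient of $h$ at each $v_i$ is $x$. Sublinearity and the Taylor
expansions at the $v_i$ yield
\[
h(u+z)\leq\sum_ic_ih(v_i+B_iz)
\leq\langle x,u+z\rangle+\frac12\langle W^{-1}z,z\rangle+o(|z|^2).
\]
This proves \eqref{eq:upper}. If $u\in\cA$, it also shows that
$A(u)\leq W^{-1}$. By the concavity and homogeneity of
\eqref{eq:inverse-concave},
\[
e_j(A(u))^{-1/j}\geq e_j(W^{-1})^{-1/j}
\geq\sum_ic_i\,e_j(A(v_i)+\varepsilon I)^{-1/j}.
\]
Now let $\varepsilon\downarrow0$.
\end{proof}

The hypothesis on $g$ enters only through the next lemma.

\begin{lemma}
\label{lem:cone}
Suppose that $J\neq\emptyset$ and that the positive continuous
function $g$ satisfies \eqref{eq:convexity}. Let $\cC$ be the set of
pairs $(x,y)\in\bbR^{n+1}\times(0,\infty)^J$ for which $x=0$ or
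\[
\sum_{j\in J}\alpha_j\Bigl(\frac{|x|}{y_j}\Bigr)^{j}
\leq g\Bigl(\frac x{|x|}\Bigr).
\]
Then $\cC$ is a convex cone.
\end{lemma}

\begin{proof}
The set is invariant under positive dilations, so it suffices to show
that it contains the sum of any two of its points $(x,y)$ and
$(x',y')$.

Suppose first that $x$ and $x'$ are linearly dependent. We may assume
that $x+x'\neq0$ is a positive multiple of $x$, and that
$x'=\lambda x$. If $\lambda\leq0$, then $|x+x'|\leq|x|$ and the claim
follows by monotonicity. If $\lambda>0$, then $(y+y')/|x+x'|$ is a
convex combination of $y/|x|$ and $y'/|x'|$, and we use the convexity
of $t\mapsto t^{-j}$.

Now let $x$ and $x'$ be independent. Let $\ell_j$ be the linear
function on their span with $\ell_j(x)=y_j$ and $\ell_j(x')=y_j'$.
Parametrize the shorter arc from $x/|x|$ to $x'/|x'|$ by arc length.
On this arc, $\ell_j>0$ and $\ell_j''=-\ell_j$. The inequality
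$\sum_J\alpha_j\ell_j^{-j}\leq g$ holds at the endpoints, and we must
prove it in between. Suppose that it fails. For small $\varepsilon>0$,
put
\[
G_j:=\alpha_j(\ell_j-\varepsilon)^{-j},\qquad G:=\sum_{j\in J}G_j.
\]
Then $G/g$ attains its maximum $\Lambda$ at an interior point
$\theta_0$ of the arc. A direct computation gives
\[
G_j''=\Bigl(1+\frac1j\Bigr)\frac{(G_j')^2}{G_j}
+jG_j\,\frac{\ell_j}{\ell_j-\varepsilon}.
\]
Let $p\in[\min J,\max J]$ be the value of $G^{-1}\sum_jjG_j$ at
$\theta_0$. By \eqref{eq:mean-degree},
\[
G''>\Bigl(1+\frac1p\Bigr)\frac{(G')^2}{G}+pG
\qquad\text{at }\theta_0.
\]
Equivalently, $\psi:=(G/\Lambda)^{-1/p}$ satisfies $\psi''+\psi<0$ at
$\theta_0$.

On the other hand, by \eqref{eq:convexity} there is a linear function
$\ell$ with $\ell\leq g^{-1/p}\leq\psi$ on the arc and with equality at
$\theta_0$. At this point,
$\psi''+\psi=(\psi-\ell)''\geq0$, a contradiction.
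\end{proof}

The following comparison principle is the main step towards
Theorem~\ref{thm:explicit}. Here $g\sigma$ need not be centred.

\begin{prop}
\label{prop:majorant}
Let $g$ be positive and continuous and satisfy \eqref{eq:convexity}.
If $\mu\leq g\sigma$ and $K$ is a relaxed solution of \eqref{eq:main},
then $S_\alpha(K,\cdot)\leq g\sigma$.
\end{prop}

\begin{proof}
Write $\nu:=S_\alpha(K,\cdot)$ and $\mu=\int P_u\,d\nu(u)$. On $\cA$,
put
\[
F_0:=\sum_{j\in J}\alpha_jE_j,\qquad F:=F_0+\alpha_nE_n.
\]

\emph{Step 1: the test function.}
If $J=\emptyset$, let $w:=0$. Otherwise define, for $u\in\cA$,
\[
w(u):=\inf\bigl\{\dist((u,y),\cC):
y\in(0,\infty)^J,\ y_j\leq f_j(u)\text{ for all }j\in J\bigr\}.
\]
The infimum may be restricted to rational $y$, so $w$ is a Borel
function. Since $(0,y)\in\cC$, we have $0\leq w\leq1$. We claim that
\begin{equation}
w=0\ \text{ on }\{F_0<g\},
\qquad
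w>0\ \text{ on }\{F_0>g\}.
\label{eq:w-sign}
\end{equation}
If $F_0(u)<g(u)$, then $(u,y)\in\cC$ for $y_j=\min\{f_j(u),R\}$ and
large $R$. If $w(u)=0$, there are points $(x^i,y^i)\in\cC$ with
$x^i\to u$ and $\limsup_iy^i_j\leq f_j(u)$. Passing to the limit in the
inequality that defines $\cC$ gives $F_0(u)\leq g(u)$. This proves
\eqref{eq:w-sign}.

The distance to a convex cone is sublinear. Therefore
Lemmas~\ref{lem:ALL} and~\ref{lem:cone} imply
\begin{equation}
w(u)\leq\sum_ic_iw(v_i)
\label{eq:w-convex}
\end{equation}
whenever $u=\sum_ic_iv_i\in\cA$ is as in Lemma~\ref{lem:ALL}.

\emph{Step 2: absolute continuity.}
As $\mu(\Sn\setminus\cA)=0$, the measure $P_u$ is concentrated on $\cA$
for $\nu$-almost every $u$. Fix such a $u$, and a point $x\in K$ with
$u\in N(K,x)$. In finite dimensions, the mean of a bounded random
vector lies in the convex hull of the values it takes on any set of
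full probability. Apply this to $v\mapsto(v,w(v))$ and the normalized
measure $P_u$. We obtain finitely many $v_i\in\cA\cap N(K,x)$ and
$c_i>0$ with
\begin{equation}
\sum_ic_iv_i=u,\qquad\sum_ic_iw(v_i)=\int w\,dP_u.
\label{eq:finite}
\end{equation}
By Lemmas~\ref{lem:ALL} and~\ref{lem:density}, the upper density of
$\nu$ with respect to $\sigma$ is finite at $u$. The singular part of a
measure is concentrated where this density is infinite. Hence $\nu$ is
absolutely continuous, and $\nu=F\sigma$.

\emph{Step 3: the bound.}
Now $\nu$-almost every $u$ lies in $\cA$. By \eqref{eq:w-convex} and
\eqref{eq:finite}, it satisfies $w(u)\leq\int w\,dP_u$. Integration
against $\nu$ gives
\[
\int wF_0\,d\sigma\leq\int w\,d\nu\leq\int w\,d\mu
\leq\int wg\,d\sigma.
\]
By \eqref{eq:w-sign}, the function $w(F_0-g)$ is non-negative, and it
is positive on $\{F_0>g\}$. Thus $F_0\leq g$ almost everywhere. This
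proves $F\leq g$ almost everywhere on $\{E_n=0\}$.

Finally, let $u\in\cA$ satisfy $E_n(u)>0$, and let $x$ be the gradient
of $h$ at $u$. If $v\in N(K,x)\cap\Sn$, then $h(u+sv)$ is affine in
$s\geq0$. Hence $\langle A(u)v,v\rangle=0$, and so $v=\pm u$. If
$-u\in N(K,x)$, then all of $K$ lies in its supporting hyperplane with
normal $u$. As $h$ is differentiable at $u$, this would give $K=\{x\}$
and $A(u)=0$. Therefore $P_u=\delta_u$. It follows that the restriction
of $\nu$ to $\{E_n>0\}$ is at most $\mu$, so $F\leq g$ almost
everywhere on this set as well.
\end{proof}

\section{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be given by Proposition~\ref{prop:existence}(iii), where $l$
is the first index with $\alpha_l>0$. Its measure $S_\alpha(K,\cdot)$
is non-zero, so $K$ is a relaxed solution by
Lemma~\ref{lem:spreading}.

From now on let $\alpha$ be log-concave without internal zeros, and
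abbreviate $\Sigma(M):=S_\alpha(M,\Sn)$. By
Proposition~\ref{prop:same-measure}, all relaxed solutions have the
same measure as $K$. We show that $\fm_\alpha(\mu)$ exists and equals
$\Sigma(K)$.

The function $t\mapsto\Psi(tK)-s\Sigma(tK)$ is strictly concave on
$(0,\infty)$. For small $s>0$ it has a maximum point $t_s$, and
$t_s\to1$ as $s\downarrow0$. Hence
\[
\cE_s(\mu)\leq\Psi(t_sK)-s\Sigma(t_sK)\leq\cE_0(\mu)-s\Sigma(t_sK).
\]
So the lower limit of $(\cE_0(\mu)-\cE_s(\mu))/s$ is at least
$\Sigma(K)$.

For the reverse bound, let $K_s\in\cK_1$ be a minimizer for
$\cE_s(\mu)$. Every sequence $s\downarrow0$ has a subsequence along
which $K_s\to K_*\in\cK_1$. For each $t>0$,
\[
\Psi(tK_*)=\lim\bigl(\Psi(tK_s)-s\Sigma(tK_s)\bigr)
\leq\limsup\cE_s(\mu)\leq\cE_0(\mu).
\]
Thus $K_*$ is a minimizer for $s=0$. By
Proposition~\ref{prop:existence}, the sets $M_s:=t(K_s)K_s$ are
eventually defined and converge to the relaxed solution $t(K_*)K_*$.
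In particular, $\Sigma(M_s)\to\Sigma(K)$. Since
\[
\cE_s(\mu)\geq\Psi(M_s)-s\Sigma(M_s)\geq\cE_0(\mu)-s\Sigma(M_s),
\]
the upper limit is at most $\Sigma(K)$. Therefore
$\fm_\alpha(\mu)=\Sigma(K)$.

A solution of \eqref{eq:main} is a relaxed solution with
$P_u=\delta_u$. If one exists, then $\mu(\Sn)=\fm_\alpha(\mu)$.
Conversely, assume \eqref{eq:criterion}, and let $K$ be any relaxed
solution. From $\int\langle u,v\rangle\,dP_u(v)=1$ we see that
$P_u(\Sn)\geq1$, with equality only for $P_u=\delta_u$. But
\[
\int_{\Sn}\bigl(P_u(\Sn)-1\bigr)\,dS_\alpha(K,u)
=\mu(\Sn)-\fm_\alpha(\mu)\leq0.
\]
Hence $P_u=\delta_u$ for $S_\alpha(K,\cdot)$-almost every $u$, and
$\mu=S_\alpha(K,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The measure $\mu:=g\sigma$ satisfies Minkowski's conditions. Let $K$ be
a relaxed solution, with the origin in its relative interior. Since
$K$ is not a point, $h_K>0$ almost everywhere. By
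Proposition~\ref{prop:majorant}, the difference
$\mu-S_\alpha(K,\cdot)$ is a non-negative absolutely continuous
measure. By \eqref{eq:VI}, the integral of $h_K$ against it vanishes.
So $S_\alpha(K,\cdot)=\mu$, and $K$ is a convex body by
Lemma~\ref{lem:interior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Apply Proposition~\ref{prop:existence} with $l=n$ and
$\alpha=(-a_1,\ldots,-a_{n-1},1)$. It provides a convex body $K$ for
which \eqref{eq:VI} holds with the two positive measures
\[
S_n(K,\cdot)\quad\text{and}\quad
\mu':=\mu+\sum_{j<n}a_jS_j(K,\cdot)
\]
in the roles of $\nu$ and $\mu$. By Lemma~\ref{lem:spreading},
$\mu'=\int P_u\,dS_n(K,u)$ for a spreading along $K$. Almost every
point of $\partial K$ has a single outer unit normal, and
$S_n(K,\cdot)$ is the image of surface area under the Gauss map. Hence
$P_u=\delta_u$ for $S_n(K,\cdot)$-almost every $u$, and
$\mu'=S_n(K,\cdot)$.
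\end{proof}

\section{Regularity and classical solutions}
\label{sec:regularity}

\subsection{H\"older continuity of the radii}

Although $\cF_\alpha$ has no useful concavity in $\tau$ in general, it
is convex in $\tau^{-1}$. We therefore work on the hypersurface rather
than on the sphere.

\begin{lemma}
\label{lem:EK}
Let $\beta\in\bbR^n_{\geq0}\setminus\{0\}$ and $g\in C^\gamma(\Sn)$,
where $0<\gamma<1$. Suppose that $h\in C^{1,1}(\Sn)$ satisfies
\[
\Lambda^{-1}\bar g\leq\tau[h]\leq\Lambda\bar g,
\qquad
\cF_\beta(\tau[h])=g
\]
almost everywhere. Then $h\in C^{2,\gamma}(\Sn)$. The $C^\gamma$ norm
of $\tau[h]$ is bounded in terms of $n$, $\gamma$, $\Lambda$,
$\|g\|_{C^\gamma}$ and positive upper and lower bounds for $|\beta|$.
\end{lemma}

\begin{proof}
The function $h$ is the support function of a convex body with
$C^{1,1}$ boundary and bi-Lipschitz Gauss map. Write the boundary
locally as the graph of a convex function $\varphi\in C^{1,1}$, with
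outer normal $\mathbf n(y)$ over the point $y$. The matrix
\[
\Gamma:=(1+|D\varphi|^2)^{-1/4}(I+D\varphi\otimes D\varphi)^{-1/2}
\]
is Lipschitz in $y$. At almost every $y$, the eigenvalues of
$\Gamma D^2\varphi\,\Gamma$ are the reciprocals of those of $\tau[h]$
at $\mathbf n(y)$. With $G(W):=-\cF_\beta(W^{-1})$, we thus have
\begin{equation}
G\bigl(\Gamma(y)D^2\varphi(y)\Gamma(y)\bigr)=-g(\mathbf n(y))
\label{eq:graph}
\end{equation}
almost everywhere.

By \eqref{eq:inverse-concave}, $G$ is concave on positive definite
matrices, and its derivative is positive definite. Replace $G$ by the
infimum of its tangent planes at the points of
$\{\Lambda^{-1}I\leq W\leq\Lambda I\}$. This does not change it on that
set, and makes it concave and uniformly elliptic on all symmetric
matrices. Being of class $C^{1,1}$, the function $\varphi$ is a
viscosity solution of \eqref{eq:graph}; see \cite{Lions83}. We regard
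$\Gamma$ and $g\circ\mathbf n$ as given H\"older continuous functions.
The Evans--Krylov theorem and Caffarelli's perturbation theorem
\cite[Thms.~6.6 and~8.1]{CC95} give an interior $C^{2,\gamma'}$ estimate
for some $\gamma'\in(0,\gamma]$.

To improve the exponent, fix $y_0$ and expand the original smooth
function $G$ in \eqref{eq:graph} to first order. This gives
\[
a^{ij}\varphi_{ij}(y)=a^{ij}\varphi_{ij}(y_0)
+O\bigl(|y-y_0|^{\min\{\gamma,2\gamma'\}}\bigr),
\]
where $(a^{ij})$ is constant and positive definite, and the bounds are
uniform in $y_0$. The pointwise Schauder estimate replaces $\gamma'$ by
$\min\{\gamma,2\gamma'\}$. After finitely many steps we reach
$\varphi\in C^{2,\gamma}$. Inverting the Gauss map gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(i)]
In the sense of distributions, $\tau[h_K]$ is a positive semidefinite
matrix of measures with trace $nS_1(K,\cdot)$. Since
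$\alpha_1S_1(K,\cdot)\leq g\sigma$, it is bounded. Thus
$h_K\in C^{1,1}$, and $\cF_\alpha(\tau[h_K])=g$ almost everywhere. For
$\varepsilon>0$, write
\[
\sum_{j=1}^m\alpha_j(t-\varepsilon)^j=\beta_0+\sum_{j=1}^m\beta_jt^j.
\]
If $\varepsilon$ is small, then $\beta_1,\ldots,\beta_m>0$. The
identity
$E_j(\tau-\varepsilon\bar g)
=\sum_i\binom ji(-\varepsilon)^{j-i}E_i(\tau)$
shows that
\[
\cF_\beta(\tau[h_K+\varepsilon])=g-\beta_0.
\]
As $\tau[h_K+\varepsilon]\geq\varepsilon\bar g$, Lemma~\ref{lem:EK}
applies. The last equation is uniformly elliptic, so Schauder theory
gives smoothness when $g$ is smooth.
\end{proof}

\begin{rem}
Constants satisfy \eqref{eq:convexity}. Hence, if $\alpha_1>0$ and
$\mu$ has a bounded density, Proposition~\ref{prop:majorant} and the
first lines of the preceding proof show that every relaxed solution has
a $C^{1,1}$ support function. This holds whether or not
\eqref{eq:main} is solvable.
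\end{rem}

\subsection{A bound for the mean curvature}

The remaining argument follows the usual pattern of curvature
estimates under a convexity condition on the data; compare
\cite{GM03,STW04}. The sum of different degrees is handled by
\eqref{eq:mean-degree}.

\begin{lemma}
\label{lem:H}
Let $\alpha\in\bbR^n_{\geq0}\setminus\{0\}$ vanish outside
$\{l,\ldots,m\}$. Let $g$ be smooth and positive, and suppose that, for
some $\delta>0$,
\[
p\,g^{1+1/p}\,\tau[g^{-1/p}]\geq\delta\bar g
\qquad\text{for all }p\in[l,m].
\]
If $h>0$ is a smooth solution of $\cF_\alpha(\tau[h])=g$ with
$\tau:=\tau[h]>0$, then $H:=\tr\tau^{-1}$ satisfies
\[
\frac Hh\leq\frac{n^2\max g}{\delta\,(\min h)^2}.
\]
\end{lemma}

\begin{proof}
Let $\dot\cF$ and $\ddot\cF$ be the derivatives of $\cF_\alpha$ at
$\tau$. The operator $\cL\psi:=\dot\cF(\tau[\psi])$ is elliptic. By
Euler's identity,
\[
\cL h=pg,\qquad\text{where }
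p:=\frac1g\sum_jj\alpha_jE_j(\tau)\in[l,m].
\]
Fix a point, and choose an orthonormal frame there in which
$W:=\tau^{-1}$ is diagonal with entries $\kappa_a$. Put
$\eta_a:=\bar\nabla_a\tau$. The tensor $\bar\nabla\tau$ is totally
symmetric, and
\[
\bar\nabla^2_{ii}\tau_{aa}
=\bar\nabla^2_{aa}\tau_{ii}+\tau_{aa}-\tau_{ii}.
\]
Moreover,
\[
\bar\nabla^2_{ii}H
=-\sum_a\kappa_a^2\,\bar\nabla^2_{ii}\tau_{aa}
+2\sum_{a,b}\kappa_a^2\kappa_b(\bar\nabla_i\tau_{ab})^2.
\]
Combining these formulas with the twice differentiated equation, we
find
\begin{equation}
\cL H=\sum_a\kappa_a^2\Bigl(pg-\bar\nabla^2_{aa}g
+\ddot\cF(\eta_a,\eta_a)+2\dot\cF(\eta_aW\eta_a)\Bigr).
\label{eq:LH}
\end{equation}

For a symmetric matrix $\eta$ we have
\[
(W-sW\eta W)^{-1}=\tau+s\eta+s^2\eta W\eta+O(s^3).
\]
The concavity of \eqref{eq:inverse-concave} along this line says that
\[
\ddot E_j(\eta,\eta)+2\dot E_j(\eta W\eta)
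\geq\Bigl(1+\frac1j\Bigr)\frac{\dot E_j(\eta)^2}{E_j}.
\]
Multiply by $\alpha_j$, sum, and use \eqref{eq:mean-degree}. With $p$
frozen at its value at the chosen point, the bracket in \eqref{eq:LH}
is then at least
\[
pg-\bar\nabla^2_{aa}g+\Bigl(1+\frac1p\Bigr)\frac{(\bar\nabla_ag)^2}g
=p\,g^{1+1/p}\,\tau[g^{-1/p}]_{aa}\geq\delta.
\]
Hence $\cL H\geq\delta H^2/n$.

Let $\Lambda:=\max H/h$. The function $H-\Lambda h$ has maximum zero,
and at a maximum point $\cL(H-\Lambda h)\leq0$. There we obtain
$\delta\Lambda^2h^2/n\leq\Lambda ng$, which is the claim.
\end{proof}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(ii)]
We keep $g$ fixed and deform the coefficients. For $t\in[0,1]$, put
$\alpha^t_j:=t^{j-l}\alpha_j$ for $j\geq l$, with $0^0=1$, and
$\alpha^t_j:=0$ for $j<l$. Each $\alpha^t$ is log-concave without
internal zeros. Let $T$ be the set of $t$ for which
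\[
\cF_{\alpha^t}(\tau[h])=g
\]
has a smooth solution with $\tau[h]>0$.

For $t=0$ this is the equation $\alpha_lE_l(\tau[h])=g$. Since
$g\sigma$ is centred and $\tau[g^{-1/l}]>0$, it has such a solution by
\cite{GM03,STW04} if $l<n$, and by \cite{CY76} if $l=n$. Thus $0\in T$.

Since area measures are centred, $h\mapsto\cF_{\alpha^t}(\tau[h])$ maps
into the functions that are $L^2$-orthogonal to the linear ones. At a
smooth solution with $\tau[h]>0$, its linearization is elliptic and
self-adjoint. By \cite[Prop.~5.5]{CM26}, the kernel consists exactly of
the linear functions. The linearization is therefore an isomorphism
between their orthogonal complements in $C^{2,\gamma}$ and $C^\gamma$.
The implicit function theorem and Schauder theory show that $T$ is
open.

Let $t_i\in T$ converge to $t$, and let $K_i\ni0$ be the corresponding
bodies. We have $\alpha_lS_l(K_i,\Sn)\leq\int g\,d\sigma$. By the
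inequalities between quermassintegrals, $v_j(K_i)$ is bounded for all
$j\geq l$. Hence
\[
\int_{\Sn}h_{K_i}\,g\,d\sigma=\sum_j\alpha_j^{t_i}v_j(K_i)
\]
is bounded, and so are the $K_i$, by \eqref{eq:coercive}. A subsequence
converges to some $K$ with $S_{\alpha^t}(K,\cdot)=g\sigma$. By
Lemma~\ref{lem:interior}, $K$ has an interior point. Moving the origin
there, we obtain uniform positive upper and lower bounds for
$h_{K_i}$, for large $i$.

Lemma~\ref{lem:H} now bounds $\tau[h_{K_i}]$ from below by a positive
multiple of $\bar g$. The inequality
$\alpha_lE_l(\tau[h_{K_i}])\leq g$ then bounds it from above. By
Lemma~\ref{lem:EK}, the $h_{K_i}$ are bounded in $C^{2,\gamma}$. So
$h_K$ is a $C^{2,\gamma}$ solution with $\tau[h_K]>0$, and it is smooth
by Schauder theory. Thus $T$ is closed, and $1\in T$.
\end{proof}

\end{document}
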